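\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\zp}{{\bf Z}_p}
\newcommand{\fp}{{\bf F}_p}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\baselinestretch}{1.2}

\begin{document}

\title{Duality and unramified pro-$p$ extensions\\ of cyclotomic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Assuming Vandiver's conjecture at an odd prime $p$ and some conditions on
Bernoulli numbers, Sharifi showed that certain cup products of cyclotomic
$p$-units decide whether the maximal unramified pro-$p$ extension of
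$\Q(\mu_{p^{\infty}})$ is abelian. We give a short proof of this criterion from
Poitou-Tate duality modulo $p$ over the single field $\Q(\mu_p)$. The proof
also shows that his two hypotheses on sums of irregular indices are necessary
for the extension to be abelian. The same method recovers his height bound for
the unramified Iwasawa module over the compositum of the $\zp$-extensions of
$\Q(\mu_p)$.
\end{abstract}

\section{Introduction}

Fix an odd prime $p$. To an algebraic extension $L$ of $\Q$ we attach the
Galois group $\mf{G}_L$ of its maximal unramified pro-$p$ extension and the
abelianization $X_L$ of that group. Put $F = \Q(\mu_p)$ and
$K = \Q(\mu_{p^{\infty}})$, and write $\tilde{F}$ for the compositum of the
$\zp$-extensions of $F$. In \cite{sh-unr}, Sharifi took up two questions about
these fields.
\begin{enumerate}
\item[1.] When is $\mf{G}_K$ abelian?
\item[2.] How small is $X_{\tilde{F}}$ as a module over
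$\tilde{\Lambda} = \zp[[\Gal(\tilde{F}/F)]]$?
\end{enumerate}
For small $p$, his answer to the first is as follows.

\begin{theorem}[Sharifi] \label{small}
The group $\mf{G}_K$ is abelian whenever $p < 1000$, and it is nonabelian when
$p \in \{1217, 7069, 9829\}$.
\end{theorem}

This comes from applying a general criterion to computed data. To state the
criterion, let $\Delta = \Gal(F/\Q)$, let $\omega$ be its Teichm\"uller
character, and write $V^{(j)}$ for the $\omega^j$-eigenspace of a
$\zp[\Delta]$-module $V$. Let $R$ be the set of even $k$ with
$2 \le k \le p-3$ for which $p$ divides the Bernoulli number $B_k$. Choose a
generator $\zeta$ of $\mu_p$. For odd $i$, let $\eta_i$ be the
$\omega^{1-i}$-component of $(1-\zeta)^{p-1}$ in the $p$-completion of the
$p$-units of $F$. Finally, let $\mc{G}$ be the Galois group of the maximal
extension of $F$ unramified outside $p$. Following McCallum and Sharifi
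\cite{mcs}, we write $(a,b) \in H^2(\mc{G},\mu_p^{\otimes 2})$ for the cup
product of the Kummer classes of $a$ and $b$.

\begin{theorem} \label{main}
Suppose that $p$ satisfies Vandiver's conjecture and that
$X_K^{(1-k)} \cong \zp$ for all $k \in R$. Then $\mf{G}_K$ is abelian if and
only if both of the following hold.
\begin{enumerate}
\item[a.] As $k < k'$ run through $R$, the sums $k+k'$ are distinct from one
another and from $2$ modulo $p-1$.
\item[b.] We have $(\eta_{p-k},\eta_{k+k'-1}) \neq 0$ for all $k < k'$ in $R$.
\end{enumerate}
\end{theorem}

Sharifi's criterion \cite[Theorem 5.2]{sh-unr} is this statement with condition
a taken as a hypothesis. His proof rests on \cite[Theorem 4.3]{sh-eis}, which
describes a graded piece of the Iwasawa module of a Kummer extension of $K$ by
means of inverse limits of cup products. He applies it to an unramified
$\zp$-extension of $K$ for each $k \in R$, descends the pairing to $F$ using
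universal norms, and combines the results for the different $k$ through exact
sequences of exterior squares.

Our proof uses no Iwasawa module other than $X_K$ and no limit of pairings. It
consists of two observations. First, by duality over $F$, conditions a and b
say exactly that the products of pairs of unramified characters, together with
one local class, are linearly independent in cohomology with compact support.
Second, a linear relation among these classes is given by a function $\kappa$
on $\mc{G}$, and such a function cuts out a nonabelian unramified extension.
Conversely, if $\mf{G}_K$ is nonabelian, we find a function of this kind over
$K$. Averaging it under complex conjugation makes it unique, and so it descends
to $F$.

The same duality statement gives Sharifi's answer
\cite[Theorem 4.2]{sh-unr} to the second question, which is Theorem
\ref{height} below. It has the following consequence for Greenberg's
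pseudo-nullity conjecture.

\begin{theorem}[Sharifi] \label{green}
If $p < 1000$, the annihilator of $X_{\tilde{F}}$ in $\tilde{\Lambda}$ has
height at least $2$.
\end{theorem}

For Theorems \ref{small} and \ref{green}, we quote the same numerical results
as \cite{sh-unr}, and we have not recomputed them. We do not treat the
application to general $p$-adic Lie extensions in
\cite[Theorem 1.4]{sh-unr}.

Several of the ideas used here come from earlier work. The link between cup
products and commutator relations is classical \cite[Section 3.9]{nsw} and was
applied to $\mc{G}$ in \cite{mcs}. Carlson and Schlank \cite{cs} used arithmetic
duality and cup products to obstruct unramified embedding problems; see also
\cite{ac}, and see \cite{bcgkpt} for a comparison of \'etale cup products with
the pairing of \cite{mcs}. Parity arguments under complex conjugation in class
field towers go back at least to Koch and Venkov \cite{kv}. The separation of
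commutators by their $\Delta$-eigenspaces is Sharifi's, as is the choice of the
auxiliary field in Section \ref{multiple}.

\section{Cup products with compact support} \label{cup}

From now on, we assume Vandiver's conjecture at $p$. All cochains are
continuous and, unless otherwise indicated, have values in $\fp$ with trivial
action. Thus, for $1$-cochains,
$$
  d\kappa(g,h) = \kappa(g) + \kappa(h) - \kappa(gh)
  \quad\text{and}\quad
  (\chi \cup \psi)(g,h) = \chi(g)\psi(h).
$$
We abbreviate $H^n(\mc{G},\fp)$ to $H^n$.

Let $D$ be the absolute Galois group of $\Q_p(\mu_p)$. A choice of place above
$p$ gives a map $D \to \mc{G}$, and we write $f|_D$ for the pullback of a
cochain $f$. The compactly supported cohomology $H^n_c$ is the cohomology of
the complex
$$
  C^n(\mc{G},\fp) \oplus C^{n-1}(D,\fp), \qquad d(f,u) = (df,\, f|_D - du).
$$
We denote the class of a cocycle $(f,u)$ by $[f,u]$. From the definition,
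$H^1_c$ is the space of characters in $H^1$ that vanish on $D$, while in
$H^2_c$ we have
\begin{equation} \label{vanish}
  [\beta,u] = 0 \iff
  \text{there is } \kappa \colon \mc{G} \to \fp
  \text{ with } d\kappa = \beta \text{ and } \kappa|_D = u.
\end{equation}
The rule $[f,u] \cup g = [f \cup g,\, u \cup g|_D]$ makes $H^*_c$ a right
module over the ring $H^*$. Conjugation by the absolute Galois group of $\Q_p$
induces compatible actions of $\Delta$ on both.

We use Poitou-Tate duality in the following standard form
\cite[Sections 5.3--5.4]{nek} (cf.\ \cite[Corollary II.3.3]{milne}): the local
invariant at $p$ identifies $H^3_c \otimes \mu_p$ with $\fp$, and the products
$H^n_c \times H^{3-n} \to H^3_c$ are perfect pairings. In particular, $\Delta$
acts on $H^3_c$ by $\omega^{-1}$, so
\begin{equation} \label{duality}
  (H^n_c)^{(j)} \text{ is dual to } (H^{3-n})^{(-1-j)}.
\end{equation}

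We also need two classical facts. Let $A$ be the $p$-part of the class group of
$F$, regarded as a quotient of $\mc{G}$. By Vandiver's conjecture and the
Herbrand-Ribet theorem \cite[Section 6.3]{wash}, the nonzero eigenspaces of $A$
are the $A^{(1-k)}$ with $k \in R$. By Vandiver's conjecture and the index
formula \cite[Theorem 8.2]{wash}, the conjugates of $1-\zeta$ generate a
subgroup of index prime to $p$ in the group $\mc{E}$ of $p$-units of $F$.

For odd $i$, let $\psi_i \in H^1$ be the Kummer character of $\eta_i$, where
$\zeta$ is used to identify $\mu_p$ with $\fp$. For $k \in R$, put
$\chi_k = \psi_{p-k}$. Fix a nonzero unramified character
$\nu \colon D \to \fp$, and put $\varepsilon = [0,\nu] \in H^2_c$.

\begin{lemma} \label{lines}
The following statements hold.
\begin{enumerate}
\item[a.] For odd $i$, the character $\psi_i$ is a basis of $(H^1)^{(-i)}$.
\item[b.] We have $H^1_c = \Hom(A,\fp)$, and the $\chi_k \in (H^1_c)^{(k-1)}$
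with $k \in R$ form a basis of this space.
\item[c.] For even $j$, the space $(H^2_c)^{(j)}$ is one-dimensional. For
$j = 0$, it is spanned by $\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
The prime of $F$ above $p$ is principal, so Kummer theory gives an exact
sequence
$$
  0 \to \mc{E}/\mc{E}^p \to H^1 \otimes \mu_p \to A[p] \to 0.
$$
For odd $i$, we have $A^{(1-i)} = 0$. The space $(\mc{E}/\mc{E}^p)^{(1-i)}$ is
one-dimensional by the unit theorem and is spanned by $\eta_i$. This gives part
a.

The prime above $p$, being principal, splits completely in the Hilbert class
field. Hence a character of $\mc{G}$ is unramified if and only if it vanishes
on $D$, and part b follows from part a. For the same reason, $\nu$ is not the
pullback of a character of $\mc{G}$, so $\varepsilon \neq 0$ by \eqref{vanish}.
As $\Delta$ fixes $\nu$, part c now follows from part a and \eqref{duality}.
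\end{proof}

For $k \in R$ and odd $i$, define
$$
  e_{k,i} = [\chi_k \cup \psi_i,\, 0] \in (H^2_c)^{(k-1-i)}.
$$

\begin{proposition} \label{key}
We have $e_{k,i} \neq 0$ if and only if $(\eta_i,\eta_{k-i}) \neq 0$.
\end{proposition}

\begin{proof}
Consider the element
$$
  e_{k,i} \cup \psi_{k-i} = [\chi_k,0] \cup (\psi_i \cup \psi_{k-i})
$$
of $H^3_c$. By \eqref{duality} and Lemma \ref{lines}, the dual of
$(H^2_c)^{(k-1-i)}$ is spanned by $\psi_{k-i}$, and the dual of $(H^2)^{(-k)}$
is spanned by $[\chi_k,0]$. So the left side is nonzero exactly when $e_{k,i}$
is, and the right side is nonzero exactly when $\psi_i \cup \psi_{k-i}$ is.
\end{proof}

\section{The commutativity criterion} \label{criterion}

For $k, k' \in R$, let
$$
  c_{k,k'} = e_{k',p-k} = [\chi_{k'} \cup \chi_k,\, 0] \in (H^2_c)^{(k+k'-2)}.
$$
The next result contains Theorem \ref{main}.

\begin{theorem} \label{equiv}
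Suppose that $p$ satisfies Vandiver's conjecture and that
$X_K^{(1-k)} \cong \zp$ for all $k \in R$. The following are equivalent.
\begin{enumerate}
\item[(i)] The group $\mf{G}_K$ is abelian.
\item[(ii)] The group $\mf{G}_F$ is abelian.
\item[(iii)] The class $\varepsilon$ and the classes $c_{k,k'}$ with $k < k'$
are linearly independent.
\item[(iv)] Conditions a and b of Theorem \ref{main} hold.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lines}c, the classes in (iii) are independent exactly when they
lie in distinct eigenspaces and are nonzero. The first requirement is condition
a, and by Proposition \ref{key} the second is condition b. Thus (iii) and (iv)
are equivalent. Since $K/F$ is totally ramified at $p$, the group $\mf{G}_F$ is
a quotient of $\mf{G}_K$, so (i) implies (ii). The two remaining implications
concern cocycles of the form
\begin{equation} \label{beta}
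  \beta = \sum_{k < k'} a_{k,k'}\, \chi_{k'} \cup \chi_k,
  \qquad a_{k,k'} \in \fp \text{ not all zero}.
\end{equation}
As $\varepsilon \neq 0$, statement (iii) fails if and only if
$[\beta,a\nu] = 0$ for some such $\beta$ and some $a \in \fp$.

\smallskip
\emph{(ii) implies (iii).} Suppose that $[\beta,a\nu] = 0$, and take $\kappa$
as in \eqref{vanish}. We view $\beta$ as a bilinear form on $A$ and make the set
$A \times \fp$ into a finite $p$-group by the rule
$$
  (x,s)(y,t) = (x+y,\, s+t-\beta(x,y)).
$$
Writing $\bar{g}$ for the image of $g \in \mc{G}$ in $A$, the equation
$d\kappa = \beta$ says that $g \mapsto (\bar{g},\kappa(g))$ is a homomorphism.
It kills inertia at $p$, because $\kappa|_D = a\nu$, so it factors through
$\mf{G}_F$. Its image surjects onto $A$, and $\beta$ is not symmetric, so the
image is nonabelian.

\smallskip
\emph{(iii) implies (i).} Let $\Omega$ be the maximal unramified pro-$p$
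extension of $K$, and let $\Gamma = \Gal(K/F)$. The inertia group of our chosen
place in $\Gal(\Omega/\Q)$ maps isomorphically onto
$\Gal(K/\Q) = \Gamma \times \Delta$. Identifying the two, we have
$$
  \Gal(\Omega/\Q) = \mf{G}_K \rtimes (\Gamma \times \Delta).
$$
In particular $(X_K)_{\Gamma} \cong A$, so by Nakayama's lemma and our
hypothesis, $X_K$ is free of rank $|R|$ over $\zp$. The $\chi_k$ therefore
restrict to a basis of $\Hom(\mf{G}_K,\fp)$. They are fixed by $\Gamma$ and
negated by the element $\sigma \in \Delta$ of order $2$.

Suppose that the closed commutator subgroup $N$ of $\mf{G}_K$ is nontrivial. As
$\mf{G}_K$ is pro-$p$, the left-hand group in the exact sequence
$$
  0 \to \Hom(N,\fp)^{\mf{G}_K} \to H^2(X_K,\fp) \to H^2(\mf{G}_K,\fp)
$$
of Hochschild and Serre is then nonzero. Since $X_K$ is $\zp$-free, the products
$\chi_{k'} \cup \chi_k$ with $k < k'$ form a basis of the middle group. Hence
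there are $\beta$ as in \eqref{beta} and $\kappa \colon \mf{G}_K \to \fp$ with
$d\kappa = \beta$ on $\mf{G}_K$.

The cocycle $\beta$ is fixed by $\sigma$ and by $\Gamma$. Replacing $\kappa$ by
$(\kappa + \sigma\kappa)/2$, we may assume that $\sigma$ fixes $\kappa$. For
$\gamma \in \Gamma$, the difference $\gamma\kappa - \kappa$ is then a
homomorphism $\mf{G}_K \to \fp$ fixed by $\sigma$, so it is zero. We extend
$\kappa$ to $\Gal(\Omega/F) = \mf{G}_K \rtimes \Gamma$ by setting
$\kappa(x\gamma) = \kappa(x)$. Since $\Gamma$ fixes $\kappa$ and the $\chi_k$
vanish on $\Gamma$, we find that
$$
  \kappa(x\gamma \cdot x'\gamma') = \kappa(x \cdot \gamma x' \gamma^{-1})
  = \kappa(x\gamma) + \kappa(x'\gamma') - \beta(x\gamma, x'\gamma').
$$
After inflation, we thus have $d\kappa = \beta$ on $\mc{G}$. Now $\kappa|_D$ is
a homomorphism because $\beta|_D = 0$, and it is unramified because
$\kappa(\gamma) = \kappa(1) = 0$ for $\gamma \in \Gamma$. So $\kappa|_D = a\nu$
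for some $a \in \fp$. Then $[\beta,a\nu] = 0$, and (iii) fails.
\end{proof}

We obtain Theorem \ref{small} in the longer form of
\cite[Corollary 5.3]{sh-unr}. Recall that
$H^2(\mc{G},\mu_p^{\otimes 2}) \cong A \otimes \mu_p$, and that McCallum and
Sharifi conjecture that the values $(\eta_i,\eta_j)$ span this group
\cite[Conjecture 5.3]{mcs}.

\begin{corollary} \label{numerical}
Let $p < 25{,}000$. If $p \in \{1217, 7069, 9829\}$, then $\mf{G}_K$ is
nonabelian. Otherwise, it is abelian provided that the $(\eta_i,\eta_j)$ span
$A \otimes \mu_p$, as they do for $p < 1000$.
\end{corollary}

\begin{proof}
We insert the known data into Theorem \ref{main}. Its hypotheses have been
verified for $p < 12{,}000{,}000$ \cite{bcems}. For $p < 25{,}000$ and
$k' \in R$, McCallum and Sharifi computed elements $b_{i,k'} \in \fp$ such that
$(\eta_i,\eta_{k'-i}) = b_{i,k'} z_{k'}$ for all odd $i$ and some
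$z_{k'} \in A^{(1-k')} \otimes \mu_p$ (see \cite[Theorem 5.1]{mcs}, and
\cite[Section 1]{sh-eis} for the range). The machine check reported in
\cite[Section 5]{sh-unr} finds that condition a holds throughout this range,
and that $b_{p-k,k'} = 0$ with $k < k'$ in $R$ precisely when $(p,k,k')$ is one
of
$$
  (1217, 784, 866), \quad (7069, 1478, 2570), \quad (9829, 4562, 7548).
$$
Condition b therefore fails for these three primes. For the others, it holds
when all $z_{k'}$ are nonzero, which is the spanning hypothesis. Finally,
\cite[Corollary 5.9]{sh-eis} says that pairing with $\eta_1 = p$ maps the
cyclotomic $p$-units onto $A \otimes \mu_p$ for $p < 1000$. On eigenspaces,
this reads
\begin{equation} \label{pairp}
  (\eta_1,\eta_{k-1}) \neq 0 \quad \text{for all } k \in R
  \text{ when } p < 1000,
\end{equation}
which gives the last assertion.
\end{proof}

We remark that two of the three exceptions can be seen without the tables of
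pairing values. The pointwise product $-\chi_k\chi_{k'}$ vanishes on $D$ and has
coboundary $\chi_k \cup \chi_{k'} + \chi_{k'} \cup \chi_k$, so
\begin{equation} \label{skew}
  c_{k,k'} = -c_{k',k} \quad \text{for all } k, k' \in R.
\end{equation}
If $2k + k' \equiv 2 \bmod p-1$ for distinct $k, k' \in R$, in either order,
then $\eta_{k+k'-1} = \eta_{p-k}$. The pairing is alternating, so
$c_{k,k'} = 0$ and $\mf{G}_K$ is nonabelian. This applies to $1217$ and $9829$,
since
$$
  2 \cdot 784 + 866 = 2 + 2 \cdot 1216 \quad\text{and}\quad
  2 \cdot 7548 + 4562 = 2 + 2 \cdot 9828.
$$

\section{Annihilators over multiple $\zp$-extensions} \label{multiple}

We turn to the second question, for which Vandiver's conjecture is our only
standing assumption. Let $J$ be a set of odd classes modulo $p-1$ such that
\begin{equation} \label{J}
\begin{gathered}
  (\eta_i,\eta_{k-i}) \neq 0 \text{ for all } i \in J \text{ and } k \in R,
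  \text{ and}\\
  \text{the sets } i + R \subseteq \Z/(p-1)\Z \text{ with } i \in J
  \text{ are pairwise disjoint.}
\end{gathered}
\end{equation}
The classes $e_{k,i}$ with $k \in R$ and $i \in J$ are then nonzero by
Proposition \ref{key} and lie in distinct eigenspaces. Hence they are linearly
independent.

For odd $i$, the $\omega^i$-eigenspace of the maximal abelian pro-$p$ quotient
of $\mc{G}$ is procyclic by Lemma \ref{lines}a. It is infinite by class field
theory, since the corresponding eigenspace of the local units at $p$ has rank
$1$ and that of the global units is finite. So it cuts out a $\zp$-extension
$L_i$ of $F$, Galois over $\Q$, whose first layer is defined by $\psi_i$. Let
$M$ be the compositum of $K$ and the $L_i$ with $i \in J$. The decomposition
into eigenspaces gives
$$
  Q = \Gal(M/F) = \Gamma \times G, \qquad G = \prod_{i \in J} \Gal(L_i/F).
$$
Let $M'$ be the maximal unramified abelian pro-$p$ extension of $M$ that is
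completely split above $p$, and put $Y = \Gal(M'/M)$.

\begin{proposition} \label{fg}
The field $M$ has a single prime above $p$, and $Y$ is a finitely generated
$\zp$-module.
\end{proposition}

\begin{proof}
If $\psi_i|_D = 0$ for some $i \in J$, then $i = p-k$ for some $k \in R$ by
Lemma \ref{lines}b. Then $e_{k,i} = c_{k,k} = 0$ by \eqref{skew}, which is
false. The image of $D$ in $Q$ thus surjects onto each eigenspace, and being
$\Delta$-stable, it is all of $Q$. This proves the first claim. It follows that
the decomposition group of our place in $\Gal(M'/\Q)$ maps isomorphically onto
$\Gal(M/\Q) \cong Q \rtimes \Delta$. In particular,
$\Gal(M'/F) = Y \rtimes Q$, where $Q$ is the image of $D$. The resulting
surjection $\mc{G} \to Y_Q$ kills $D$, so it factors through $A$. In the same
way, $Y_G$ is a quotient of $X_K$.

Let $\gamma$ be a topological generator of $\Gamma$, let
$Z = Y/(p,\gamma-1)Y$, and let $I$ be the augmentation ideal of $\zp[[G]]$. We
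claim that $IZ = 0$. If not, Nakayama's lemma provides a continuous
homomorphism $\lambda \colon Z \to \fp$ that vanishes on $I^2Z$ but not on
$IZ$. Define $\kappa(qy) = \lambda(y)$ for $q \in Q$ and $y \in Y$. Then
$\kappa|_D = 0$, and
$$
  d\kappa(qy,q'y') = \lambda\bigl((1-q'^{-1})y\bigr).
$$
The right side is a nonzero bilinear function of the images of $y$ in $Y_Q$ and
of $q'$ in $Q/\Gamma = G$. On $\mc{G}$, it is therefore a nontrivial linear
combination of the $\chi_k \cup \psi_i$ with $k \in R$ and $i \in J$. By
\eqref{vanish}, this contradicts the independence of the $e_{k,i}$, proving the
claim.

It follows that $Z$ is a quotient of $Y_Q$, hence of $A$. So the element
$\sigma \in \Delta$ of order $2$ acts on $Z$ by $-1$. As $\sigma$ commutes with
$\gamma$, Nakayama's lemma applied to the direct summand $(1+\sigma)Y$ shows
that $\sigma$ acts on all of $Y$ by $-1$. Each $g \in G$ then acts on $Y$ in
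the same way as $\sigma g \sigma^{-1} = g^{-1}$, and hence trivially, as $p$ is
odd. Thus $Y = Y_G$ is a quotient of $X_K$, which is finitely generated over
$\zp$ by the theorem of Ferrero and Washington \cite{fw}.
\end{proof}

\begin{theorem}[Sharifi] \label{height}
Suppose that $p$ satisfies Vandiver's conjecture and that $J$ satisfies
\eqref{J}. Then the annihilator of $X_{\tilde{F}}$ in $\tilde{\Lambda}$ has
height at least $|J|+1$.
\end{theorem}

\begin{proof}
Write $X = X_{\tilde{F}}$, which we may suppose nonzero, as the unit ideal has
infinite height. Let $T = \Gal(\tilde{F}/M)$. The extension of $\tilde{F}$ with
group $X_T$ is Galois over $M$, and its Galois group $P$ over $M$ is a central
extension of $T$ by $X_T$. A decomposition group above $p$ in $P$ is finitely
generated, being an extension of a subgroup of $T$ by a procyclic group. The
quotient of $P^{\mathrm{ab}}$ by its image is a quotient of $Y$, since
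$\tilde{F}/M$ is unramified outside $p$ and $M$ has one prime above $p$. By
Proposition \ref{fg}, the group $P^{\mathrm{ab}}$ is finitely generated over
$\zp$. So is $[P,P]$, which is a quotient of $T \wedge T$, and therefore so is
$X_T$.

Now let $n$ be the $\zp$-rank of $\Gal(\tilde{F}/F)$, so that $\tilde{\Lambda}$
is a regular local ring of dimension $n+1$ and $T$ has rank $n-|J|-1$. The
module $X$ is finitely generated by Nakayama's lemma. Its quotient $X_T$ is
obtained by dividing out $n-|J|-1$ elements of the maximal ideal, and it has
Krull dimension at most $1$. Hence $\dim X \le n-|J|$, and the annihilator of
$X$ has height $n+1-\dim X \ge |J|+1$.
\end{proof}

For $p < 1000$, Vandiver's conjecture holds, and $J = \{1\}$ satisfies
\eqref{J} by \eqref{pairp}. This proves Theorem \ref{green}.

\renewcommand{\baselinestretch}{1}
\end{document}
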